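\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Hv}{{\bf H}}
\newcommand{\OAH}{\overline{\Omega}_A{\bf H}}
\newcommand{\T}{\mathcal T}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{The word problem for profinite powers over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unary implicit operation on finite groups is a power $x^\lambda$ whose exponent is a profinite integer. We show
that Lyndon's four axioms for exponential groups are a basis for the identities between such operations over all
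finite groups, over all finite solvable groups and, for the appropriate ring of exponents, over every nontrivial
extension-closed pseudovariety $\Hv$ of groups. Thus the free exponential group embeds in the free pro-$\Hv$
group, and its word and conjugacy problems are decidable whenever the exponents are computable. With the full ring
of exponents, the image is malnormal. For $p$-groups the embedding is a theorem of Jaikin-Zapirain. Our proof is
independent of his and elementary, and it applies to free pro-$\Hv$ products of arbitrary torsion-free factors.
As an application, we prove that a coproduct of finitely many finitely generated, residually torsion-free
nilpotent $\Q$-groups is residually torsion-free nilpotent. The case where all factors are $\Q$ is a problem of
Baumslag that was solved by Jaikin-Zapirain.
\end{abstract}

\section{Introduction}

An element $x$ of a finite group can be raised to any exponent $\lambda$ in the ring $\Zh$ of profinite integers,
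by reducing $\lambda$ modulo the order of $x$. Inversion, the extraction of the $p$-part of an element, and the
extraction of the $p$-th root of its $p'$-part are all operations of this form. For a ring $R$ of such exponents,
an \emph{$R$-term} is an expression built from the letters of a finite alphabet $A$ by multiplication and by
powers with exponents in $R$. The \emph{word problem} for a class of finite groups asks whether two given
$R$-terms take the same values in all its members. The following identities, where $\lambda,\mu\in R$, always hold:
\begin{equation}\label{eq:sigma}
x^1=x,\qquad x^{\lambda+\mu}=x^\lambda x^\mu,\qquad (x^\lambda)^\mu=x^{\lambda\mu},\qquad
(y^{-1}xy)^\lambda=y^{-1}x^\lambda y .
\end{equation}
We write $\Sigma_R$ for the set formed by these identities and the group axioms. Its models are the
\emph{$R$-groups} of Lyndon~\cite{Lyndon}. We ask whether finite groups satisfy any further identity.

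This is the word problem for a unary implicit signature. Word problems for implicit signatures are one of the two
ingredients of the notion of tameness, due to Almeida and Steinberg~\cite{AS}. For the pseudovariety of all finite
semigroups and the signature $\kappa$, formed by multiplication and the $(\omega-1)$-power, Costa~\cite{Costa}
gave canonical forms, a basis of identities and a decision procedure, and he drew attention to general unary
signatures (see also~\cite{ACZ}). Over groups, $\kappa$-terms are just group words, so the difficulty lies in the
other exponents. It is a serious one. Baumslag~\cite{Baumslag} constructed the free $\Q$-groups in 1960, and his
question whether they are residually torsion-free nilpotent stayed open until the work of
Jaikin-Zapirain~\cite{JZ}. Using dimension functions on group algebras and mod-$p$ approximation, Jaikin-Zapirain
showed that the centralizers of a free group can be extended repeatedly inside its pro-$p$ completion without
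creating new relations. In the present language, his theorem says that $\Sigma_{\Z_p}$ is a basis for the
identities of finite $p$-groups.

In this paper, we solve the problem for every nontrivial extension-closed pseudovariety $\Hv$ of groups, and in
fact under a weaker closure condition. Let $\pi$ be the set of primes dividing the orders of members of $\Hv$ and
let $R$ be a subring of $\prod_{p\in\pi}\Z_p$. We prove that $\Sigma_R$ is a basis for the identities of $\Hv$
(Theorem~\ref{theo:basis}). This is a special case of a theorem on free products. In a free pro-$\Hv$ product of
torsion-free groups, any $R$-subgroups of the factors generate their coproduct in the variety of $R$-groups
(Theorem~\ref{theo:coproduct}). Moreover, the closure of the factors under all powers is a malnormal subgroup
(Theorem~\ref{theo:malnormal}), so finite quotients also detect conjugacy in free $R$-groups. As a consequence, the
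word and conjugacy problems are decidable for computable exponents. For example, one can decide the identities of
finite groups, or of finite solvable groups, that involve the $p$-parts of elements for all primes $p$. To our
knowledge, the only previously known case of these results is the basis theorem for $p$-groups, with its
consequences. We do not use that case.

The proof follows the usual description of exponential groups as towers of amalgams, which goes back to
Baumslag~\cite{Baumslag} and was developed by Myasnikov and Remeslennikov~\cite{MR}. What has to be shown is that
the tower does not collapse in the profinite group. We do this by playing two trees against each other: the
Bass--Serre tree of the current stage of the tower, and the standard profinite tree of the free product. To a
hyperbolic element of the former we attach a connected subgraph of the latter, its \emph{tube}. Two different
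tubes have a small overlap, whereas a relation would force a tube to be covered by finitely many such overlaps. The
main property of profinite trees that we need is that two connected subgraphs have a connected or empty
intersection. This property is classical~\cite{GR,Ribes} and underlies the work of Almeida and Weil~\cite{AW} and of
Auinger and Steinberg~\cite{AuS}. We include a proof.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:chains}
contains the facts about the standard tree. The tower is built in Section~\ref{sec:tower}. The main results are
deduced in Section~\ref{sec:main}. Finally, Section~\ref{sec:Q} applies them to $\Q$-groups and proves that
residual torsion-free nilpotence passes to coproducts.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{RZ} for profinite groups and to~\cite{Serre} for groups acting on trees.

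\paragraph{Pseudovarieties and exponents.}
Throughout, $\Hv$ is a nontrivial pseudovariety of groups, that is, a class of finite groups closed under
subgroups, quotients and finite direct products. We let $\pi$ be the set of primes that divide the order of some
member of $\Hv$, and we put $\Zh_\pi=\prod_{p\in\pi}\Z_p$. Our standing hypothesis is the following.
\begin{quote}
For each $p\in\pi$, a finite group belongs to $\Hv$ if it has an elementary abelian normal $p$-subgroup with
quotient in $\Hv$.
\end{quote}
It holds whenever $\Hv$ is closed under extensions. Examples are all finite groups, the solvable groups, the
$\pi$-groups and the solvable $\pi$-groups. Every pro-$\Hv$ group is a $\Zh_\pi$-group, and continuous
homomorphisms preserve all powers. Subrings are assumed to contain $1$.

The free pro-$\Hv$ group on $A$ is denoted by $\OAH$. If $\sigma$ is a unary implicit signature containing
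$\kappa$, then its unary operations act on $\Hv$ as powers. Let $R$ be the subring of $\Zh_\pi$ generated by their
exponents. The exponents under which a subgroup is closed form a ring. Hence the group $\Omega_A^\sigma\Hv$ of
$\sigma$-words is the $R$-subgroup of $\OAH$ generated by $A$.

\paragraph{The standard graph.}
Fix torsion-free pro-$\Hv$ groups $G_1,\dots,G_n$. Let $G$ be their free pro-$\Hv$ product, that is, their
coproduct in the category of pro-$\Hv$ groups. Each $G_i$ is a retract of $G$, and the $G_i$ generate a dense
subgroup. When every $G_i$ is $\Zh_\pi$ and $n=|A|$, we have $G=\OAH$.

The \emph{standard graph} $T$ is the profinite graph with vertex space and edge space
$$V=G\sqcup G/G_1\sqcup\dots\sqcup G/G_n,\qquad E=G\times\{1,\dots,n\},$$
in which the edge $(x,i)$ goes from $x$ to $xG_i$. The group $G$ acts on $T$ on the left, and it acts freely
on~$E$.

A \emph{subgraph} of $T$ is a closed subset of $V\sqcup E$ that contains the endpoints of its edges. It is
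\emph{connected} if it is nonempty and is not the union of two disjoint nonempty subgraphs. If $N$ is an open
normal subgroup of $G$, then the image of a connected subgraph in the finite graph $N\backslash T$ is connected in
the ordinary sense. The edges $(x,i)$ with $x\in G_i$, together with their endpoints, form a connected subgraph
$\mathrm{St}_i$.

We regard each vertex as a subset of $G$, either a singleton or a coset. For a subgraph $\Delta$, we write
$|\Delta|$ for the union of its vertices. If $\Delta$ and $\Delta'$ meet, then so do $|\Delta|$ and $|\Delta'|$.

\paragraph{Chains.}
For a prime $p$ and a profinite space $X$, let $\F_p[[X]]$ be the inverse limit of the $\F_p$-spaces spanned by
the finite quotients of $X$. Its elements are the finitely additive $\F_p$-valued functions on the clopen subsets
of $X$. The \emph{mass} of $z$ is $z(X)$. We say that $z$ is \emph{supported in} a closed set $Y$ if it vanishes on
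all clopen sets disjoint from $Y$. For fixed $Y$, this is a closed condition on $z$. For fixed $z$, it is preserved
by intersections of the sets $Y$.

Elements of $\F_p[[E]]$ are called \emph{chains}. The boundary map $\partial:\F_p[[E]]\to\F_p[[V]]$ is the
continuous linear map that sends each edge to its end minus its origin. Every boundary has mass $0$.

\paragraph{Amalgams.}
Let $L$ be a group. Let $(Z_j)$ be a family of groups, each sharing a subgroup $C_j$ with $L$. Their
\emph{amalgam} is the quotient of the free product of $L$ and the $Z_j$ in which the two copies of each $C_j$ are
identified. A product
\begin{equation}\label{eq:reduced}
x_0c_1x_1\cdots c_rx_r\qquad(r\geq1,\ x_s\in L,\ c_s\in Z_{j_s}\setminus C_{j_s})
\end{equation}
is \emph{reduced} if $x_s\notin C_{j_s}$ whenever $0<s<r$ and $j_s=j_{s+1}$. The elements of the amalgam outside
$L$ are exactly the values of reduced products.

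The amalgam acts on its Bass--Serre tree. The vertices of this tree are the left cosets of $L$ and of the $Z_j$,
and its edges are the left cosets of the $C_j$. We use one standard consequence of the normal form theorem. Suppose
that, for some of the indices $j$, we are given subgroups with $C_j\leq L'\leq L$ and $C_j\leq Z_j'\leq Z_j$. Then
$L'$ and the $Z'_j$ generate their own amalgam, and its tree embeds equivariantly in the tree of the whole amalgam.

\section{Chains in the standard graph}\label{sec:chains}

The results of this section are standard in the theory of profinite trees~\cite{Ribes}. The next lemma is where
the hypothesis on $\Hv$ is used.

\begin{lemma}\label{lem:chains}
Let $p\in\pi$. There is a continuous map $(v,w)\mapsto[v,w]$ from $V\times V$ to $\F_p[[E]]$ with the following
properties.
\begin{enumerate}
\item For $u,v,w\in V$ and $x\in G$, we have $[u,v]+[v,w]=[u,w]$ and $[xv,xw]=x[v,w]$.
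\item If $e$ is an edge from $v$ to $w$, then $[v,w]=e$. In general, $\partial[v,w]=w-v$.
\item If a connected subgraph $\Delta$ contains $v$ and $w$, then $[v,w]$ is supported in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\F_p[[E]]\rtimes G$ is the inverse limit of the groups $\F_p[N\backslash E]\rtimes G/N$, so it is
pro-$\Hv$. The maps $x\mapsto\bigl((1,i)-(x,i),\,x\bigr)$ are continuous homomorphisms from the $G_i$ to this
group. They extend to a continuous homomorphism $x\mapsto(D(x),x)$ on $G$. Put $D(xG_i)=D(x)+(x,i)$, which does not
depend on the representative $x$. Then $D(xv)=D(x)+xD(v)$ for all $x\in G$ and $v\in V$.

Define $[v,w]=D(w)-D(v)$. Statement $(a)$ and the first part of $(b)$ are immediate. It follows that $[v,w]$ is the
signed sum of the edges of any finite path from $v$ to $w$. The vertices joined to $1$ by a finite path are dense
in $V$, and this gives the rest of $(b)$.

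For $(c)$, let $N'\leq N$ be open normal subgroups of $G$. The image of $\Delta$ in $N'\backslash T$ contains a
path from $N'v$ to $N'w$. Lift it to a path in $N'\Delta$ from $v$ to some $w'\in N'w$. Then $[v,w']$ is supported
in $N\Delta$. As $N'$ shrinks, $w'$ tends to $w$, so $[v,w]$ is supported in $N\Delta$. Finally, the intersection
of the sets $N\Delta$ is $\Delta$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $\Gamma_1$ and $\Gamma_2$ be disjoint subgraphs and let $z$ be a chain supported in $\Gamma_1\cup\Gamma_2$. If
$\partial z=\mu_2-\mu_1$, with $\mu_i$ supported in $\Gamma_i$, then $\mu_1$ has mass $0$.
\end{lemma}

\begin{proof}
Separating $\Gamma_1$ from $\Gamma_2$ by a clopen set, we write $z=z_1+z_2$ with $z_i$ supported in $\Gamma_i$. Then
$\partial z_i$ is supported in $\Gamma_i$. Hence $-\mu_1=\partial z_1$, which has mass $0$.
\end{proof}

\begin{lemma}\label{lem:tree}
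Let $\Delta_1$ and $\Delta_2$ be connected subgraphs of $T$.
\begin{enumerate}
\item The intersection $\Delta_1\cap\Delta_2$ is empty or connected.
\item If both subgraphs are invariant under a closed subgroup $Y\cong\Z_p$ of $G$, then they meet.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Suppose that $\Delta_1\cap\Delta_2$ is the disjoint union of nonempty subgraphs $\Gamma_1$ and $\Gamma_2$.
Choose vertices $v_i\in\Gamma_i$ and any $p\in\pi$. The chain $[v_1,v_2]$ is supported in both $\Delta_1$ and
$\Delta_2$, hence in $\Gamma_1\cup\Gamma_2$. This contradicts Lemma~\ref{lem:mass}.

$(b)$ Note that $p\in\pi$. Choose vertices $v_i\in\Delta_i$ and put $z=[v_1,v_2]$. For $y\in Y$, the chain
$yz-z=[v_2,yv_2]-[v_1,yv_1]$ is supported in $\Delta_1\cup\Delta_2$.

Let $N$ be an open normal subgroup and let $Ne$ be an orbit of edges disjoint from $\Delta_1\cup\Delta_2$. Choose
an open normal subgroup $N'\leq N$ such that $p$ divides $d=[Y\cap N:Y\cap N']$. The group $Y\cap N$ permutes the
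$N'$-orbits contained in $Ne$, in classes of size $d$, and $z$ is constant on each class. Thus $z(Ne)=0$. The sets
$Ne$ form a basis of $E$, so $z$ is supported in $\Delta_1\cup\Delta_2$. By Lemma~\ref{lem:mass}, this union is not
disjoint.
\end{proof}

\section{The tower of amalgams}\label{sec:tower}

We construct subgroups $L_0\leq L_1\leq\cdots$ of $G$, which need not be closed, and an ordinary tree $\T_k$ on
which $L_k$ acts without inversions. A subset $B$ of $L_k$ is \emph{$k$-bounded} if $Bo$ is bounded in $\T_k$ for
some, hence every, vertex $o$. Finite unions, products and inverses of $k$-bounded sets are $k$-bounded. A subgraph
$\Delta$ of $T$ is \emph{$k$-bounded} if $|\Delta|$ is a $k$-bounded subset of $L_k$. The construction maintains two
conditions.
\begin{enumerate}[label=$(P\arabic*)$]
\item The group $L_k$ is torsion-free, and only the identity fixes a bi-infinite line of $\T_k$ pointwise.
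\item For each $x\in L_k$, some $k$-bounded connected subgraph of $T$ contains the vertices $1$ and $x$.
\end{enumerate}
Whenever $\T_k$ is given, the elements $x\in L_k$ for which $(P2)$ holds form a subgroup. Indeed, if $\Delta$ serves
for $x$ and $\Delta'$ serves for $y$, then $x^{-1}\Delta$ serves for $x^{-1}$ and $\Delta\cup x\Delta'$ serves
for $xy$.

\paragraph{The first stage.}
Let $L_0$ be the subgroup generated by the $G_i$. Let $\T_0$ consist of the vertices and edges of $T$ that are
joined to $1$ by a finite path. The signed sum of the edges of a simple cycle would be a nonzero chain equal to
$[v,v]=0$. So $\T_0$ is a tree. The edges $(1,i)$ form a fundamental domain for $L_0$, and edge stabilizers are
trivial. Hence $L_0$ is the abstract free product of the $G_i$, and $(P1)$ holds. The subgraphs $\mathrm{St}_i$
give $(P2)$.

\paragraph{Tubes and shadows.}
Assume that $L_k$ and $\T_k$ satisfy $(P1)$ and $(P2)$. By an \emph{axis} we mean the axis of a hyperbolic element
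of $L_k$. By $(P1)$, the stabilizer of an axis is a torsion-free subgroup of the infinite dihedral group. So it is
an infinite cyclic group of translations. The stabilizer of the axis of $g$ contains the centralizer of $g$ in
$L_k$, and the stabilizers of distinct axes intersect trivially.

Choose one axis in each $L_k$-orbit of axes, and choose a generator of its stabilizer. Let $\Pi_k$ be the set of
these generators. For $g\in\Pi_k$, let $C_g=\langle g\rangle$ and let $Z_g$ be the closure of $C_g$ in $G$. Since
$Z_g$ is abelian,
\begin{equation}\label{eq:ZL}
Z_g\cap L_k=C_g .
\end{equation}

Choose a $k$-bounded connected subgraph $S_g$ containing $1$ and $g$. The \emph{tube} of $g$ is the subgraph
$$\ell_g=Z_gS_g .$$
It is connected, because consecutive translates $g^jS_g$ meet and their union is dense in $\ell_g$.

Suppose that $c\in Z_g$ and that $cS_g$ meets $S_g$. Then $c$ lies in the $k$-bounded set $|S_g||S_g|^{-1}$, and so
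it lies in $C_g$ by~\eqref{eq:ZL}. A $k$-bounded subset of $C_g$ is finite, since $g$ is hyperbolic. Hence there is
an integer $K=K_g\geq1$ such that, for $c,c'\in Z_g$,
\begin{equation}\label{eq:K}
cS_g\cap c'S_g\neq\emptyset\quad\Longrightarrow\quad c^{-1}c'\in\{g^j:|j|\leq K\}.
\end{equation}

The \emph{shadow} of a subgraph $\Delta$ on the tube of $g$ is the closed set
$$\sh_g(\Delta)=\{c\in Z_g: cS_g\cap\Delta\neq\emptyset\}.$$
Shadows of connected subgraphs are either very small or very large.

\begin{lemma}\label{lem:dichotomy}
Let $g\in\Pi_k$ and let $\Delta$ be a connected subgraph of $T$. Then either $\sh_g(\Delta)$ is a finite subset of
one coset of $C_g$, or it meets $c\{g,g^2,\dots,g^K\}$ for every $c\in Z_g$.
\end{lemma}

\begin{proof}
Put $P=\sh_g(\Delta)$ and assume that $P$ is nonempty and misses $W=c\{g,\dots,g^K\}$. As $P$ is closed, it misses
$WU$ for some open subgroup $U$ of $Z_g$, say of index $m$.

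Let $U'\leq U$ be open, and view $Z_g/U'$ as a cycle with step $g$. Removing the image of $WU$ leaves a number of
arcs, each with fewer than $m$ elements. Different arcs are separated on both sides by at least $K$ consecutive
removed elements. Let $P_1,\dots,P_t$ be the nonempty intersections of $P$ with the preimages of the arcs.
By~\eqref{eq:K}, the nonempty subgraphs $P_iS_g\cap\Delta$ are pairwise disjoint. Their union is
$\ell_g\cap\Delta$, which is connected by Lemma~\ref{lem:tree}$(a)$. Therefore $t=1$.

It follows that $P^{-1}P\subseteq\{g^j:|j|<m\}U'$. Intersecting over all $U'$, we obtain
$P^{-1}P\subseteq\{g^j:|j|<m\}$, which is the first alternative.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $g\in\Pi_k$ and $v\in G$.
\begin{enumerate}
\item If $\Gamma$ is a $k$-bounded subgraph, then $\sh_g(v\Gamma)$ is finite.
\item If $h\in\Pi_k$, then $\sh_g(v\ell_h)$ is finite, unless $h=g$ and $v\in Z_g$.
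\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ If $c$ and $c'$ lie in the shadow, then $c^{-1}c'$ lies in the $k$-bounded set
$|S_g||\Gamma|^{-1}|\Gamma||S_g|^{-1}$. By~\eqref{eq:ZL}, this set has a finite intersection with $Z_g$.

$(b)$ Suppose that the shadow is infinite. By Lemma~\ref{lem:dichotomy}, the set $J$ of all integers $j$ such that
$g^j\in\sh_g(v\ell_h)$ is unbounded above and below. For each $j\in J$, write
$$g^js_j=vc_js'_j\qquad(s_j\in|S_g|,\ c_j\in Z_h,\ s_j'\in|S_h|).$$
Then $vc_j\in L_k$ for all $j\in J$. Fix $j_0\in J$ and put $u=vc_{j_0}$. By~\eqref{eq:ZL}, each $c_{j_0}^{-1}c_j$
belongs to $C_h$. Hence
$$g^j\in u\,C_h\,|S_h||S_g|^{-1}\qquad(j\in J).$$
So, for a fixed vertex $o$ of $\T_k$, the vertices $g^jo$ with $j\in J$ stay at bounded distance from the translate
by $u$ of the axis of $h$. This translate therefore has the same two ends as the axis of $g$, and the two lines
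coincide. By the choice of $\Pi_k$, we get $h=g$ and $u\in C_g$. Thus $v\in Z_g$.
\end{proof}

We next show that no nonzero exponent annihilates $g$. This would be automatic for pro-$p$ groups, but in general a
torsion-free procyclic group may involve only some of the primes of $\pi$.

\begin{lemma}\label{lem:order}
For $g\in\Pi_k$, the map $\lambda\mapsto g^\lambda$ is an isomorphism from $\Zh_\pi$ onto $Z_g$.
\end{lemma}

\begin{proof}
The map is onto. Suppose that it is not injective. Then the Sylow $p$-subgroup of $Z_g$ is finite for some
$p\in\pi$. Since $Z_g$ is infinite, it has an open subgroup $U$ of index $m\geq6K$ whose finite quotients have order
prime to $p$. This subgroup is topologically generated by $g^m$.

Put $r=\lfloor m/2\rfloor$. For integers $a<b$, put $\Gamma(a,b)=\bigcup_{a\leq i<b}Ug^iS_g$. By~\eqref{eq:K},
$$\Gamma(0,r)\cap\Gamma(r,m)\subseteq\Gamma(0,K)\cup\Gamma(r-K,r).$$
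The two subgraphs on the right are disjoint, because $r\geq3K$. The first contains $U$ and the second contains
$Ug^r$.

By the Chinese remainder theorem, there are positive integers $t_\nu\equiv1\pmod p$ with $g^{mt_\nu}\to1$. Let
$\mu\in\F_p[[U]]$ be a cluster point of the elements $\sum_{0\leq j<t_\nu}g^{mj}$. Then $\mu$ has mass $1$. By
Lemma~\ref{lem:chains}$(a)$ and continuity,
$$\mu[1,g^r]+\mu[g^r,g^m]=\mu[1,g^m]=\lim_\nu\,[1,g^{mt_\nu}]=0 .$$
By Lemma~\ref{lem:chains}$(c)$, the chain $z=\mu[1,g^r]$ is supported in $\Gamma(0,r)$, and the chain
$-z=\mu[g^r,g^m]$ is supported in $\Gamma(r,m)$. So $z$ is supported in $\Gamma(0,K)\cup\Gamma(r-K,r)$. Its boundary
is $\mu g^r-\mu$. Lemma~\ref{lem:mass} now says that $\mu$ has mass $0$, a contradiction.
\end{proof}

\paragraph{The next stage.}
Let $L_{k+1}$ be the subgroup of $G$ generated by $L_k$ and by all the groups $Z_g$ with $g\in\Pi_k$. The following
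is the key step.

\begin{proposition}\label{prop:amalgam}
The group $L_{k+1}$ is the amalgam of $L_k$ and the groups $Z_g$ along the subgroups $C_g$, for $g\in\Pi_k$.
\end{proposition}

\begin{proof}
We must show that no reduced product is equal to $1$ in $G$. Suppose that
$$x_0c_1x_1\cdots c_rx_r=1\qquad(x_j\in L_k,\ c_j\in Z_{g_j}\setminus C_{g_j})$$
is a reduced product with $r\geq1$ as small as possible. After conjugating, we may assume that $x_0=1$. Put
$g=g_1$ and $v_j=c_1x_1\cdots c_{j-1}x_{j-1}$, so that $v_1=v_{r+1}=1$.

We claim that there is no $j$ with $1<j\leq r$ such that $g_j=g$ and $v_j\in Z_g$. Otherwise the element
$c=x_1c_2\cdots c_{j-1}x_{j-1}$ lies in $Z_g$. If $j=2$, then $x_1\in C_g$ by~\eqref{eq:ZL}, and the product is not
reduced. If $j>2$, consider the relation
$$x_1c_2\cdots c_{j-1}x_{j-1}c^{-1}=1 .$$
When $c\in C_g$, it is a reduced product with $j-2$ factors outside $L_k$, the last two terms being merged. When
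$c\notin C_g$, it is a reduced product with $j-1$ such factors. Both cases contradict the minimality of $r$, and the
claim follows.

By $(P2)$, there are $k$-bounded connected subgraphs $\Gamma_j$ containing $1$ and $x_j$. The subgraph
$v_jc_j\Gamma_j$ contains $v_jc_j$ and $v_{j+1}$. The subgraph $v_j\ell_{g_j}$ contains $v_j$ and $v_jc_j$. Hence
$$\Delta=\bigcup_{j=1}^rv_jc_j\Gamma_j\ \cup\ \bigcup_{j=2}^rv_j\ell_{g_j}$$
is connected and contains both $c_1$ and $1$. By Lemma~\ref{lem:finite} and the claim, $\sh_g(\Delta)$ is finite. By
Lemma~\ref{lem:dichotomy}, it lies in one coset of $C_g$. But it contains $1$ and $c_1$, while $c_1\notin C_g$.
This contradiction proves the proposition.
\end{proof}

Let $\T_{k+1}$ be the Bass--Serre tree of this amalgam. We check the two conditions for it.

The vertex groups are torsion-free, by $(P1)$ and Lemma~\ref{lem:order}, so $L_{k+1}$ is torsion-free. Every line of
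$\T_{k+1}$ can be translated so that it passes through the vertex $L_k$. The stabilizers of its two edges at that
vertex are the stabilizers of two distinct axes of $\T_k$, and they intersect trivially. This proves $(P1)$.

The groups $L_k$ and $Z_g$ fix vertices of $\T_{k+1}$, so they are $(k+1)$-bounded. Thus every $k$-bounded subgraph
is $(k+1)$-bounded. So is every tube $\ell_g$ with $g\in\Pi_k$, because $|\ell_g|\subseteq Z_gL_k$. Therefore $(P2)$
holds for a set of generators of $L_{k+1}$, and hence for all its elements. This completes the construction.

\paragraph{The union of the tower.}
Put $L=\bigcup_kL_k$. We call the groups $G_i$ and $Z_g$ the \emph{blocks}. We give $G_i$ rank $0$, and we give
$Z_g$ rank $k+1$ if $g\in\Pi_k$.

An element of $L_k$ is either hyperbolic on $\T_k$, and then conjugate into some $C_g$, or conjugate into a vertex
group. By induction, every element of $L$ is conjugate in $L$ into a block. Since blocks are closed subgroups, $L$
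is the smallest $\Zh_\pi$-subgroup of $G$ that contains all the $G_i$.

\section{Main results}\label{sec:main}

We can now prove the central result of the paper.

\begin{theorem}\label{theo:coproduct}
Let $G$ be the free pro-$\Hv$ product of torsion-free pro-$\Hv$ groups $G_1,\dots,G_n$. Let $R$ be a subring of
$\Zh_\pi$, and let $M_i$ be an $R$-subgroup of $G_i$ for each $i$. Then the $R$-subgroup of $G$ generated by
$M_1,\dots,M_n$ is their coproduct in the variety of $R$-groups.
\end{theorem}

\begin{proof}
We build subgroups $\Lambda_k\leq L_k$ along with the tower, taking advantage of the freedom in the choice of the
sets $\Pi_k$. Each $\Lambda_k$ comes with a $\Lambda_k$-invariant subtree $\T_k'$ of $\T_k$ such that
\begin{quote}
$(*)$ every element of $L_k$ that sends some edge of $\T'_k$ to an edge of $\T_k'$ belongs to $\Lambda_k$.
\end{quote}

Let $\Lambda_0$ be generated by the $M_i$. It is their free product. Let $\T_0'$ be the union of the
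$\Lambda_0$-translates of the edges $(1,i)$, with their endpoints. Condition $(*)$ holds because edge stabilizers
are trivial.

Assume that $\Lambda_k$ and $\T'_k$ are defined. If an $L_k$-orbit of axes contains the axis of an element of
$\Lambda_k$, we choose such an axis to represent the orbit. Let $\Pi'_k\subseteq\Pi_k$ be the set of generators
belonging to these orbits. The axis of a hyperbolic element of $\Lambda_k$ lies in $\T'_k$. So $(*)$ has two
consequences: $\Pi'_k\subseteq\Lambda_k$, and every hyperbolic element of $\Lambda_k$ is conjugate \emph{in
$\Lambda_k$} to a power of some $g\in\Pi'_k$.

Let $\Lambda_{k+1}$ be generated by $\Lambda_k$ and the groups $g^R=\{g^\lambda:\lambda\in R\}$ with $g\in\Pi_k'$.
By Proposition~\ref{prop:amalgam}, it is the amalgam of these groups along the $C_g$. Let
$\T'_{k+1}\subseteq\T_{k+1}$ be its tree. The edges of $\T'_{k+1}$ are the cosets $xC_g$ with $x\in\Lambda_{k+1}$
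and $g\in\Pi'_k$. Since $C_g\subseteq\Lambda_{k+1}$, condition $(*)$ holds again.

Put $\Lambda=\bigcup_k\Lambda_k$. An element of $\Lambda_k$ that is not hyperbolic fixes a vertex of $\T_k'$. By
induction on $k$, we conclude that
\begin{equation}\label{eq:form}
\text{every $x\in\Lambda$ has the form $y^{-1}ay$, with $y\in\Lambda$ and $a$ in some $M_i$ or some $g^R$,}
\end{equation}
where $g\in\bigcup_k\Pi'_k$. Then $x^\mu=y^{-1}a^\mu y$ lies in $\Lambda$ for all $\mu\in R$. So $\Lambda$ is the
$R$-subgroup generated by the $M_i$.

Now let $W$ be an $R$-group and let $\varphi_i:M_i\to W$ be homomorphisms of $R$-groups. They extend to a group
homomorphism $\varphi$ on $\Lambda_0$. Suppose that $\varphi$ is defined on $\Lambda_k$, and let $g\in\Pi'_k$. By
Lemma~\ref{lem:order}, the formula $\varphi(g^\lambda)=\varphi(g)^\lambda$ defines a map on $g^R$. By the first two
identities in~\eqref{eq:sigma}, this map is a homomorphism that agrees with $\varphi$ on $C_g$. So $\varphi$ extends
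to the amalgam $\Lambda_{k+1}$, and finally to $\Lambda$.

For $a$ as in~\eqref{eq:form} and $\mu\in R$, we have $\varphi(a^\mu)=\varphi(a)^\mu$. This holds by assumption if
$a\in M_i$, and by the third identity in~\eqref{eq:sigma} if $a\in g^R$. By the fourth identity, the same equality
holds for every element of $\Lambda$. Thus $\varphi$ is a homomorphism of $R$-groups. It is the only one extending
the $\varphi_i$, since the $M_i$ generate $\Lambda$ as an $R$-group.
\end{proof}

The free $R$-group on one generator is the additive group of $R$. So the free $R$-group $F_A^R$ on $A$ is the
coproduct of $|A|$ copies of $R$. Taking $G_i=\Zh_\pi$ and $M_i=R$, we obtain the following.

\begin{theorem}\label{theo:basis}
For every subring $R$ of $\Zh_\pi$, the natural homomorphism $F_A^R\to\OAH$ is injective. Equivalently, an identity
between $R$-terms holds in all groups of $\Hv$ if and only if it is a consequence of $\Sigma_R$.
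\end{theorem}

In particular, all finite groups and all finite solvable groups satisfy the same identities with exponents in
$\Zh$. Some hypothesis on $\Hv$ is needed. In a finite nilpotent group, the $2$-part of $x$ commutes with the
$3$-part of $y$. This identity fails in the symmetric group of degree $3$, so it is not a consequence of
$\Sigma_{\Zh}$.

We turn to conjugacy. For two factors $G_i$ and $G_j$, the first assertion of the next theorem is a well-known
property of free products, due to Herfort and Ribes~\cite{HR}.

\begin{theorem}\label{theo:malnormal}
Let $Z$ and $Z'$ be blocks and let $v\in G$. If $vZv^{-1}\cap Z'\neq1$, then $Z=Z'$ and $v\in Z$. Consequently, $L$
is malnormal in $G$, that is, $vLv^{-1}\cap L=1$ for every $v\in G\setminus L$.
\end{theorem}

\begin{proof}
To each block $Z$ we attach a $Z$-invariant connected subgraph $\ell_Z$. It is $\mathrm{St}_i$ if $Z=G_i$, and it is
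$\ell_g$ if $Z=Z_g$. Blocks are torsion-free, so the closed subgroup $vZv^{-1}\cap Z'$ contains a subgroup
$Y\cong\Z_p$ for some $p$. By Lemma~\ref{lem:tree}, $v\ell_Z\cap\ell_{Z'}$ is a $Y$-invariant connected subgraph. By
symmetry, we may assume that the rank of $Z$ is at most that of $Z'$.

Suppose that $Z'=Z_g$ with $g\in\Pi_k$. The shadow $\sh_g(v\ell_Z)$ is nonempty and $Y$-invariant, so it is infinite.
If $Z$ had smaller rank than $Z'$, then $\ell_Z$ would be $k$-bounded, contrary to Lemma~\ref{lem:finite}$(a)$. So
the ranks are equal, and Lemma~\ref{lem:finite}$(b)$ gives $Z=Z'$ and $v\in Z$.

Suppose next that $Z=G_i$ and $Z'=G_j$. A connected subgraph of $\mathrm{St}_j$ that misses the vertex $G_j$ has no
edges. It is then a single element of $G$, and so it is not $Y$-invariant. Therefore $v\,\mathrm{St}_i$ contains the
vertex $G_j$. This means that $i=j$ and $v\in G_i$.

The last assertion follows, because every element of $L$ is conjugate in $L$ into a block.
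\end{proof}

\begin{corollary}\label{cor:conj}
Let $R$ be a subring of $\Zh_\pi$. Two elements of $F_A^R$ are conjugate if and only if their images are conjugate
under every homomorphism of $R$-groups from $F_A^R$ to a group of $\Hv$.
\end{corollary}

\begin{proof}
Necessity is clear. If the condition holds, then the two elements are conjugate in $\OAH$, by compactness.
By~\eqref{eq:form}, we may conjugate each of them in $F_A^R$ so that they lie in blocks. We may also assume that
they are nontrivial. By Theorem~\ref{theo:malnormal}, they then lie in the same block and are conjugate in it. Here
all blocks are abelian, so the two elements are equal.
\end{proof}

Say that a subring $R$ of $\Zh_\pi$ is \emph{computable} if its elements are coded in such a way that the ring
operations, equality, and reduction modulo any product of primes from $\pi$ are computable.

\begin{theorem}\label{theo:decidable}
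Suppose that $\Hv$ is recursively enumerable and that $R$ is computable. Given two $R$-terms, one can decide
whether they are equal over $\Hv$. One can also decide whether their values are conjugate under every evaluation in
a group of $\Hv$.
\end{theorem}

\begin{proof}
Let $s$ and $t$ be the terms. Enumerate the consequences of $\Sigma_R$. In parallel, enumerate the groups of $\Hv$
and evaluate $s$ and $t$ in them in all possible ways. By Theorem~\ref{theo:basis}, either the first process produces
$s=t$ or the second distinguishes $s$ from $t$. For conjugacy, look instead for a consequence of the form
$u^{-1}su=t$ and for an evaluation with nonconjugate values. One of the two searches succeeds, by
Corollary~\ref{cor:conj}.
\end{proof}

For example, let $p^{\omega-1}\in\Zh$ be the limit of the sequence $p^{n!-1}$. Its component in $\Z_q$ is $1/p$ for
$q\neq p$, and it is $0$ for $q=p$. Let $R$ be the ring generated by these elements, for all primes $p$. Each member
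of $R$ is a family of rational numbers, indexed by the primes, that is constant outside a computable finite set. So
$R$ is computable. With $p^\omega=p\cdot p^{\omega-1}$, the $p'$-part of $x$ is $x^{p^\omega}$ and its $p$-part is
$x^{1-p^\omega}$. Hence the identities of finite groups involving these operations are decidable.

\section{Coproducts of $\Q$-groups}\label{sec:Q}

A $\Q$-group is the same thing as a group in which every element has a unique $m$-th root for each $m\geq1$. Free
products of residually torsion-free nilpotent groups are again residually torsion-free nilpotent, by a classical
theorem of Mal'cev. In this section we prove the analogue for $\Q$-groups, where the coproduct is much larger than
the free product.

\paragraph{Nilpotent groups.}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group and let $I$ be the augmentation ideal of
$\Q\Gamma$. We use the following theorem of Jennings~\cite{Jennings} (see also~\cite{Hall}). There are
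$x_1,\dots,x_s\in\Gamma$ and positive integers $w_1,\dots,w_s$ with these properties.
\begin{itemize}
\item Every element of $\Gamma$ is uniquely of the form $x_1^{b_1}\cdots x_s^{b_s}$, with $b_j\in\Z$.
\item Give the monomial $u^a=(x_1-1)^{a_1}\cdots(x_s-1)^{a_s}$ the weight $\sum_ja_jw_j$. For each $c$, the monomials
of weight at least $c$ lie in $I^c$, and the others form a basis of $\Q\Gamma/I^c$.
\item For large $c$, the group $\Gamma$ embeds in $\Q\Gamma/I^c$.
\end{itemize}

Fix a prime $p$, and let $\Z_{(p)}$ be the localization of $\Z$ at $p$. Let $B_c(\Gamma)$ be the image of
$\Z_{(p)}\Gamma$ in $\Q\Gamma/I^c$, and let $J_c(\Gamma)$ be its augmentation ideal. In any algebra in which the
$x_j-1$ are nilpotent, we have
\begin{equation}\label{eq:binom}
x_1^{b_1}\cdots x_s^{b_s}=\sum_a\binom{b_1}{a_1}\cdots\binom{b_s}{a_s}u^a .
\end{equation}
So the monomials of weight less than $c$ form a $\Z_{(p)}$-basis of $B_c(\Gamma)$.

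Let $\psi:\Gamma\to P$ be a homomorphism to a finite $p$-group. The augmentation ideal of $\F_pP$ is nilpotent, so
for large $c$ all monomials of weight at least $c$ vanish in $\F_pP$. By~\eqref{eq:binom}, $\psi$ then extends to a
homomorphism of augmented rings $B_c(\Gamma)\to\F_pP$.

We also recall two facts about a nilpotent $\Q$-group $N$ generated, as a $\Q$-group, by a subgroup $\Gamma$. Every
element of $N$ has a positive power in $\Gamma$. Every homomorphism from $\Gamma$ to a nilpotent $\Q$-group extends
to $N$. In other words, $N$ is the Mal'cev completion of $\Gamma$~\cite{Hall}.

\paragraph{Residual nilpotence.}
A torsion-free nilpotent quotient of a $\Q$-group is divisible, so it is itself a $\Q$-group.

\begin{theorem}\label{theo:Q}
Let $M_1,\dots,M_n$ be finitely generated $\Q$-groups that are residually torsion-free nilpotent. Then their
coproduct in the variety of $\Q$-groups is residually torsion-free nilpotent.
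\end{theorem}

\begin{proof}
Let $X_i$ be a finite set generating $M_i$ as a $\Q$-group. A nontrivial element of the coproduct is the value of a
term $t$ in the elements of the sets $X_i$, with exponents in $R=\Z[1/d]$ for some $d\geq1$. Choose a prime $p$ not
dividing $d$, so that $R\subseteq\Z_{(p)}\subseteq\Z_p$. Let $M_i'$ be the $R$-subgroup of $M_i$ generated by $X_i$.
Then $t$ is also nontrivial in the coproduct of the $R$-groups $M'_i$.

We first separate $t$ from $1$ in a finite $p$-group. For each torsion-free nilpotent quotient $N$ of $M_i$, let
$\Gamma_N$ be the subgroup generated by the image of $X_i$. For large $c$, the embedding of $\Gamma_N$ extends to an
embedding of $N$ in the $\Q$-group $1+J_c(\Gamma_N)\otimes\Q$. Rational powers in this group are given by the
binomial series. Hence the image of $M_i'$ lies in $1+J_c(\Gamma_N)$, and so in the torsion-free pro-$p$ group
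$G_N=1+J_c(\Gamma_N)\otimes\Z_p$. Therefore $M'_i$ embeds as an $R$-subgroup in the torsion-free pro-$p$ group
$G_i=\prod_NG_N$.

Apply Theorem~\ref{theo:coproduct} to the pseudovariety of $p$-groups. It provides a finite $p$-group $P$ and
continuous homomorphisms $G_i\to P$ under which $t$ has a value different from $1$. Each of these homomorphisms
depends on only finitely many factors $G_N$. The image $N_i$ of $M_i$ in the product of the corresponding groups $N$
is a torsion-free nilpotent quotient of $M_i$. Putting $\Gamma_i=\Gamma_{N_i}$, we obtain homomorphisms
$\psi_i:\Gamma_i\to P$ under which $t$ has a value different from $1$.

We now lift this situation to characteristic $0$. Choose $c$ so large that each $\psi_i$ extends to a homomorphism
$B_c(\Gamma_i)\to\F_pP$, and that the $c$-th power of the augmentation ideal of $\F_pP$ vanishes. Write
$J_i=J_c(\Gamma_i)$. The coproduct of the $\Z_{(p)}$-algebras $B_c(\Gamma_i)$ is the direct sum of $\Z_{(p)}$ and of
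the modules
$$J_{i_1}\otimes\dots\otimes J_{i_r}\qquad(r\geq1,\ i_j\neq i_{j+1}).$$
The summands with $r\geq c$ form an ideal. Let $B=\Z_{(p)}\oplus J$ be the quotient by this ideal. Then $B$ is a free
$\Z_{(p)}$-module, its augmentation ideal $J$ is nilpotent, and the $\psi_i$ induce a homomorphism $B\to\F_pP$.

The group $1+J\otimes\Q$ is a nilpotent $\Q$-group. The maps $\Gamma_i\to1+J$ extend to maps from $N_i$ to this group,
and so they define a homomorphism on the coproduct of the $M_i$. The value of $t$ under it lies in the $R$-subgroup
$1+J$. The image of this value in $\F_pP$ is the value of $t$ in $P$, which is not $1$. Thus $t$ survives in a
torsion-free nilpotent group.
\end{proof}

When every $M_i$ is $\Q$, the coproduct is the free $\Q$-group of rank $n$. In that case we recover the solution of
Baumslag's problem given in~\cite{JZ}.

\end{document}
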